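\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\li}{L_{\infty}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vect}{\mathfrak{X}}
\newcommand{\ser}{[\![\xi]\!]}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$L_{\infty}$-algebra actions via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mehta and Zambon that identifies the
actions of an $\li$-algebra $\g$ on a graded manifold $\cM$ with the
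homological vector fields on $\g[1]\times\cM$ lying over the one on $\g[1]$.
The vector field is obtained by evaluating the action on a single exponential.
By the chain rule, its square is the defining equation of an action, evaluated
on the same exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear map from a Lie algebra $\g$ to the vector fields on a manifold $M$ can
be added to the Chevalley--Eilenberg differential, giving a vector field on
$\g[1]\times M$. The map is an action exactly when this vector field squares to
zero. Mehta and Zambon \cite[Thm.~4.4]{MZ} proved the corresponding statement
for a finite-dimensional $\li$-algebra $\g$ and an arbitrary graded manifold
$\cM$. There an action is a curved $\li$-morphism $\phi$ from $\g$ to
$\vect(\cM)$, so one has to match infinitely many identities, each a signed sum
over unshuffles, with one equation $Q^2=0$.

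This note does so by a single substitution (Theorem \ref{thm:main}). Let $\ell$
be the sum of the multibrackets of $\g[1]$, and let $x$ be minus the identity of
$\g[1]$, regarded as a $\g[1]$-valued linear function. Then
\[
Q=\ell(e^x)+\phi(e^x),\qquad
Q^2=\phi\bigl(\ell(e^x)\,e^x\bigr)+\tfrac12\bigl[\phi(e^x),\phi(e^x)\bigr],
\]
and the last expression is what the morphism identities become when all their
arguments equal $x$. The only lemma needed is that a linear map is determined
by its value on $e^x$, and that $e^x$ can be differentiated as usual.

The original proof runs in the opposite direction: it extracts the $n$-th Taylor
coefficient of $Q^2$ by $n$ commutators. This requires two expansions over
unshuffles, a higher Leibniz formula for the quadratic term
\cite[Lemma~3.2]{MZ} and an iterated Jacobi identity for the linear one
\cite[Prop.~3.3]{MZ}. Brahic and Zambon \cite{BZ} follow the same plan for Lie
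algebroids. One can also argue in the convolution Lie algebra (see \cite{KS}),
and then the two expansions return as the facts that the product of functions is
dual to the unshuffle coproduct and that the vector field on $\g[1]$ is dual to
the coderivation extending $\ell$. The proof below needs neither expansion and
no coalgebra. It computes $Q^2$ with one derivative, and unshuffles only have to
be counted.

The tools are not new. The closest precedent is Voronov's derivation of the
generalized Jacobi identities \cite[\S2]{Vor}, where evaluation on equal even
arguments turns unshuffles into binomial coefficients; this is an instance of
the ``even rules'' principle \cite{DM}. Up to sign, $x$ is the canonical
Maurer--Cartan element of Chuang and Lazarev \cite[\S3]{CL}, and exponentials in
the symmetric algebra are standard in the theory of twisting \cite[\S5]{KS}. Our
contribution is to use these devices in place of \cite[\S3]{MZ}. Related
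correspondences, which start from other definitions, appear in \cite[\S3]{Laz}
(for extensions, with morphisms defined as maps of differential graded algebras)
and in \cite{Vit} (in greater generality, with actions defined as flat
connections). No result of these papers is used below.

\medskip
\noindent\textbf{Conventions:} Vector spaces are real and $\mathbb Z$-graded.
Elements and maps are homogeneous, and $|\cdot|$ is the degree. We write
$\vect(\cM)$ for the derivations of the function algebra $C(\cM)$. Degrees of
vector fields are never shifted, so a degree $0$ map into $\vect(\cM)[1]$ is
treated as a degree $1$ map into $\vect(\cM)$.

\section{Review: actions and formal vector fields}\label{sec:review}

Here we fix the meaning of the two sides of the correspondence, in agreement
with \cite{MZ}. Throughout, $\g$ is a finite-dimensional $\li$-algebra,
$U=\g[1]$, and $SU$ is the graded symmetric algebra of $U$. The multibrackets of
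$U$ form a degree $1$ map
\[
\ell\colon SU\to U,\qquad \ell(v_1\cdots v_n)=\{v_1,\dots,v_n\}_n,\qquad
\ell(1)=0.
\]

Given a degree $1$ linear map $\phi\colon SU\to\vect(\cM)$, put
\begin{equation}\label{eq:B}
B(s,t)=\phi\bigl(\ell(s)\,t\bigr)+\tfrac12(-1)^{|s|}\bigl[\phi(s),\phi(t)\bigr]
\end{equation}
for $s,t\in SU$, and define the degree $2$ map $D_\phi\colon SU\to\vect(\cM)$ by
\begin{equation}\label{eq:D}
D_\phi(v_1\cdots v_n)=\sum_{i=0}^n\ \sum_{\tau\in\Sh(i,n-i)}\epsilon(\tau)\,
B(v',v''),\qquad n\ge0.
\end{equation}
Here $\Sh(i,n-i)$ is the set of the $\binom ni$ unshuffles,
$v'=v_{\tau(1)}\cdots v_{\tau(i)}$ and $v''=v_{\tau(i+1)}\cdots v_{\tau(n)}$,
and $\epsilon(\tau)$ is the Koszul sign, so that
$\epsilon(\tau)v'v''=v_1\cdots v_n$.

\begin{defi}\label{def:action}
The map $\phi$ is an \emph{$\li$-action} of $\g$ on $\cM$ if $D_\phi=0$.
\end{defi}

This is \cite[Def.~4.3]{MZ} written out. Indeed, the bracket of $\vect(\cM)[1]$
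is $\{P,R\}=(-1)^{|P|}[P,R]$, so the second term of \eqref{eq:B} is
$-\frac12\{\phi(s),\phi(t)\}$. Thus \eqref{eq:D} is the difference of the two
sides of the equation for a curved morphism $U\rightsquigarrow\vect(\cM)[1]$.

Next, choose a basis $u_1,\dots,u_r$ of $U$, with coordinates
$\xi^1,\dots,\xi^r$ of degrees $|\xi^k|=-|u_k|$. For a graded vector space $V$,
let $V\ser$ be the space of formal series $\sum_I\xi^Iw_I$, where $\xi^I$ runs
over the nonzero ordered monomials and $w_I\in V$. This is the completed tensor
product denoted $\hat{\mathrm S}(U^*)\otimes V$ in \cite{MZ}. Linear maps,
products and brackets extend to series term by term, by the Koszul rule: for
\emph{scalars} $a,b\in\RR\ser$,
\[
\psi(aw)=(-1)^{|\psi||a|}a\,\psi(w),\qquad
(aw)(bw')=(-1)^{|w||b|}ab\,ww'.
\]

The functions on $U\times\cM$ are $C(\cM)\ser$, and vector fields are their
derivations. A series $Y=\sum_kY^ku_k\in U\ser$ gives the vector field
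$\iota_Y=\sum_kY^k\,\partial/\partial\xi^k$ on $U$, which acts on every $V\ser$
by differentiating the scalars. The vector fields on $U\times\cM$ that
annihilate all scalars form the space\footnote{If $X$ annihilates the scalars,
expand $X(f)=\sum_I\xi^IP_I(f)$ for $f\in C(\cM)$. Each $P_I$ is a derivation.
The derivation $X-\sum_I\xi^IP_I$ vanishes on polynomials in $\xi$ over $C(\cM)$
and preserves every power of the ideal $(\xi^1,\dots,\xi^r)$, so it is zero.}
$\vect(\cM)\ser$, and their commutator is the extended bracket of $\vect(\cM)$.

For $F\in V\ser$ we write $F|_0$ for the constant term, and
\[
[F,\iota_Y]:=-(-1)^{|F||Y|}\,\iota_YF.
\]
This is the commutator of vector fields if $V=\vect(\cM)$, and also if $V=U$ and
$Y$ is constant. The \emph{Taylor coefficients} of $F$ are the elements
\begin{equation}\label{eq:coeff}
[\dots[F,\iota_{v_1}],\dots,\iota_{v_n}]\big|_0\in V,\qquad v_1,\dots,v_n\in U.
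\end{equation}
Finally, $U$ is a $Q$-manifold: its homological vector field $Q_U$ is the one
whose Taylor coefficients are the multibrackets. (\emph{Homological} means of
degree $1$ and square zero; see also Remark \ref{rem:jacobi}.)

\section{Linear maps as formal power series}\label{sec:series}

We now write down the series with prescribed Taylor coefficients, and
differentiate it. Set
\[
x=-\sum_k\xi^ku_k\in U\ser,\qquad e^x=\sum_{n\ge0}\frac{x^n}{n!}\in(SU)\ser.
\]
Both have degree $0$, whatever the degrees occurring in $U$.

\begin{lemma}\label{lem:taylor}
Let $V$ be any graded vector space. Then $\psi\mapsto\psi(e^x)$ is a
degree-preserving linear bijection from $\Hom(SU,V)$ to $V\ser$, and
\begin{equation}\label{eq:chain}
[\psi(e^x),\iota_Y]=\psi(Ye^x)\qquad\text{for all }Y\in U\ser.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^x=\prod_k\exp(-\xi^ku_k)=\sum_I\pm\,\xi^Iu_I/I!$, where the monomials
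$u_I$ form a basis of $SU$. So the coefficients of $\psi(e^x)$ are, up to
nonzero factors, the values of $\psi$ on a basis. This gives the bijection.

Since $\iota_Yx=-Y$ and $x$ is even, the chain rule gives $\iota_Ye^x=-Ye^x$.
Hence $\iota_Y\psi(e^x)=-(-1)^{|\psi||Y|}\psi(Ye^x)$, which is \eqref{eq:chain}.
\end{proof}

For constant $Y=v$, equation \eqref{eq:chain} replaces $\psi$ by
$\psi(v\,\cdot\,)$. Therefore the Taylor coefficients of $\psi(e^x)$ are the
values $\psi(v_1\cdots v_n)$. In particular,
\begin{equation}\label{eq:QU}
Q_U=\iota_{\ell(e^x)}.
\end{equation}

\section{\texorpdfstring{$L_{\infty}$}{L-infinity}-actions as homological vector
fields}\label{sec:main}

We can now prove the correspondence, together with its explicit form.

\begin{thm}[{Mehta--Zambon \cite[Thm.~4.4]{MZ}}]\label{thm:main}
For every finite-dimensional $\li$-algebra $\g$ and every graded manifold $\cM$,
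the assignment
\[
\phi\longmapsto Q=Q_{\g[1]}+X,\qquad X=\phi(e^x),
\]
is a bijection between
\begin{enumerate}
\item the $\li$-actions of $\g$ on $\cM$, and
\item the homological vector fields on $\g[1]\times\cM$ that make the projection
to $\g[1]$ a morphism of $Q$-manifolds.
\end{enumerate}
The components of $\phi$ are the Taylor coefficients \eqref{eq:coeff} of $X$.
\end{thm}

\begin{proof}
A degree $1$ vector field $Q$ projects to $Q_U$ exactly when $Q-Q_U$ annihilates
the scalars. By Lemma \ref{lem:taylor}, this means that $Q=Q_U+\phi(e^x)$ for a
unique degree $1$ map $\phi\colon SU\to\vect(\cM)$, given by the Taylor
coefficients of $Q-Q_U$. Using $Q_U^2=0$, \eqref{eq:QU} and \eqref{eq:chain},
\begin{align*}
Q^2&=[\phi(e^x),Q_U]+\tfrac12[\phi(e^x),\phi(e^x)]\\
&=\phi\bigl(\ell(e^x)\,e^x\bigr)+\tfrac12[\phi(e^x),\phi(e^x)]\;=\;B(e^x,e^x).
\end{align*}

The signs in \eqref{eq:B} and \eqref{eq:D} are those of the Koszul rule, so
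\eqref{eq:D} remains valid for arguments in $U\ser$.\footnote{In detail, formula
\eqref{eq:B} applied to series satisfies $B(as,bt)=(-1)^{|s||b|}ab\,B(s,t)$. On
its way to the left, $b$ passes $s$ and two odd maps. The scalar $a$ passes two
odd maps in the first term, and one in the second, where the prefactor
contributes another $(-1)^{|a|}$. The product $st$ obeys the same rule as
$B(s,t)$. So scalars come out of each summand $\epsilon(\tau)B(v',v'')$ as they
come out of $\epsilon(\tau)v'v''=v_1\cdots v_n$. The same holds for the left
side of \eqref{eq:D}, as $D_\phi$ is even.}
Take all of them equal to $x$. Every $\epsilon(\tau)$ is then $1$, and
\[
D_\phi(x^n)=\sum_{i=0}^n\binom ni B(x^i,x^{n-i}).
\]
Dividing by $n!$ and summing over $n$, we get
\begin{equation}\label{eq:square}
D_\phi(e^x)=B(e^x,e^x)=Q^2.
\end{equation}
By Lemma \ref{lem:taylor}, $Q^2=0$ if and only if $D_\phi=0$.
\end{proof}

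\begin{remark}\label{rem:jacobi}
The equation $Q_U^2=0$, which the statement of the theorem presupposes, follows
in the same way; this is the computation of \cite[\S2]{Vor}. By
\eqref{eq:chain}, $Q_U^2=\iota_Z$ with $Z=Q_U\,\ell(e^x)=\ell(\ell(e^x)e^x)$.
Define $J$ by \eqref{eq:D}, with $\ell(\ell(s)t)$ in place of $B(s,t)$. As above
$Z=J(e^x)$, and the generalized Jacobi identities say that $J=0$.
\end{remark}

\begin{remark}
All we used about $C(\cM)$ is that it is a unital graded commutative algebra.
The proof therefore also covers the formal actions on a second $\li$-algebra
considered in \cite[\S6]{MZ}.
\end{remark}

\begin{ep}
For a Lie algebra and an ordinary manifold $M$, the $\xi^k$ and $u_k$ are odd,
and $\phi$ reduces to a linear map $\rho\colon\g\to\vect(M)$. The Koszul rule
gives
\[
\phi(e^x)=\sum_k\xi^k\rho(u_k),\qquad
\ell(e^x)=-\tfrac12\sum_{j,k}\xi^j\xi^k\,[u_j,u_k]_{\g}.
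\]
Thus $Q$ is the differential of the transformation Lie algebroid, with its usual
signs.
\end{ep}

We end with the two complements to the theorem found in \cite{MZ}, namely the
version with a prescribed vector field on $\cM$ \cite[Thm.~4.7]{MZ} and the
criterion in terms of the anchor \cite[Thm.~4.2]{MZ}. The argument for the
latter is the one given there, and is included for completeness.

\begin{cor}
Let $\phi\colon SU\to\vect(\cM)$ have degree $1$, and let $Q=Q_U+\phi(e^x)$.
\begin{enumerate}
\item Let $Q_{\cM}$ be a homological vector field on $\cM$. The inclusion of
$\cM$ as $\{0\}\times\cM$ relates $Q_{\cM}$ to $Q$ if and only if
$\phi(1)=Q_{\cM}$. Hence the actions with zero component $Q_{\cM}$ correspond to
the homological vector fields for which both arrows in
$\cM\to\g[1]\times\cM\to\g[1]$ are morphisms of $Q$-manifolds.
\item Define $\eta\colon U\times\cM\to T[1]\cM$ by $\eta^*f=f$ and
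$\eta^*(df)=Q(f)$ for $f\in C(\cM)$. Then $\phi$ is an action if and only if
$\eta$ relates $Q$ to the de Rham differential $d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Pullback by the inclusion is $F\mapsto F|_0$. Since $\ell(1)=0$, we have
$(QF)|_0=\phi(1)(F|_0)$.

(2) The map $Q\eta^*-\eta^*d$ is a derivation along $\eta^*$, so it is
determined by its values on the elements $f$ and $df$. These values are $0$ and
$Q^2(f)$. By \eqref{eq:square}, $Q^2(f)$ vanishes for all $f\in C(\cM)$ if and
only if $D_\phi=0$.
\end{proof}

\end{document}
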